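# A short proof of critical local well-posedness and instantaneous regularization for reaction–diffusion systems with transport noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agresti and Veraar proved that stochastic reaction–diffusion systems with transport noise have a unique maximal solution for initial data in scaling-critical Besov spaces, and that this solution regularizes instantaneously. We give a short proof of their theorem with the same hypotheses and conclusions. We use the same linear estimate as they do, but none of the nonlinear theory of stochastic evolution equations. Existence, uniqueness and maximality come from one contraction argument, in a norm that measures each cell of a time grid separately. Regularization comes from one level-set iteration applied to the solution itself.

## 1. Introduction

### 1.1 The theorem

Let $d\ge2$ and $\ell\ge1$. Let $W=(w^k)_{k\ge1}$ be independent Brownian motions on a filtered probability space, with the usual convention that $\mathcal F_0$ contains the null sets. On $\mathbb T^d$ consider, for $1\le i\le \ell$,

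$$
du_i=\big[\operatorname{div}(a_i\nabla u_i)+\operatorname{div}F_i(\cdot,u)+f_i(\cdot,u)\big]dt+\sum_{k\ge1}\big[b_{k,i}\cdot\nabla u_i+g_{k,i}(\cdot,u)\big]dw^k,\qquad u(0)=u_0. \tag{1}
$$

All coefficients depend on $(t,\omega,x)$. They are jointly measurable, progressive in $(t,\omega)$ and Borel in the other variables. The following hypotheses are Assumptions 2.1 and 2.4 of [1].

**(H1)** The exponents satisfy $h>1$, $\ 1\le\delta<\frac{h+1}{h}$, $\ 2<p<\infty$, $\ 2\le q<\infty$, and

$$
\frac1p+\frac12\Big(\delta+\frac dq\Big)\le\frac h{h-1},\qquad \frac d{d-\delta}<q<\frac{d(h-1)}{h+1-\delta(h-1)} .
$$

**(H2)** For some $\rho\in[2,\infty)$ and $\alpha>\max\{d/\rho,\delta-1\}$, the norms $\|a_i\|_{H^{\alpha,\rho}}$ and $\|(b_{k,i})_k\|_{H^{\alpha,\rho}(\ell^2)}$ are bounded uniformly in $(t,\omega)$. For some $\nu>0$,

$$
a_i\xi\cdot\xi-\tfrac12\sum_k(b_{k,i}\cdot\xi)^2\ge\nu|\xi|^2\qquad(\xi\in\mathbb R^d).
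$$

**(H3)** Put $N_1=(F,g)$, $N_2=f$, $h_1=\frac{h+1}2$ and $h_2=h$, and measure $g$ in the $\ell^2$-norm. For $j=1,2$ and $y,y'\in\mathbb R^\ell$,

$$
|N_j(\cdot,0)|\le L,\qquad |N_j(\cdot,y)-N_j(\cdot,y')|\le L(1+|y|+|y'|)^{h_j-1}|y-y'| .
$$

In particular $|N_j(\cdot,y)|\le L(1+|y|)^{h_j}$.

Set

$$
\kappa=p\Big(\frac h{h-1}-\frac12\Big(\delta+\frac dq\Big)\Big)-1,\qquad X=B^{\frac dq-\frac2{h-1}}_{q,p}=B_{q,p}^{2-\delta-2\frac{1+\kappa}p}.
$$

By (H1), $0\le\kappa<\frac p2-1$. Spatial function spaces are over $\mathbb T^d$. We write $L^r_\lambda(I;E)$ and $H^{\theta,r}_\lambda(I;E)$ for the Lebesgue and Bessel potential spaces in time with weight $t^\lambda$, and omit $\lambda$ when it is $0$.

Let $\mathcal Av=(\operatorname{div}(a_i\nabla v_i))_i$ and $\mathcal Bv=(b_{k,i}\cdot\nabla v_i)_{k,i}$. For a bounded stopping time $\tau$, we call $v$ a *solution on $[0,\tau]$* of

$$
dv=(\mathcal Av+\phi)\,dt+(\mathcal Bv+\psi)\,dW,\qquad v(0)=v_0, \tag{2}
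$$

if $v,\phi,\psi$ are progressive and, almost surely,

$$
v\in L^p_\kappa(0,\tau;H^{2-\delta,q}),\qquad \phi\in L^p_\kappa(0,\tau;H^{-\delta,q}),\qquad \psi\in L^p_\kappa(0,\tau;H^{1-\delta,q}(\ell^2)),
$$

and the integrated form of (2) holds in $H^{-\delta,q}$ for all $t\le\tau$. Equation (1) is the case $\phi=\operatorname{div}F(\cdot,v)+f(\cdot,v)$, $\psi=g(\cdot,v)$, $v_0=u_0$.

A pair $(u,\sigma)$, with $\sigma$ a stopping time, is a *local solution* if $u$ solves (1) on $[0,\tau_k]$ for some bounded stopping times $\tau_k\le\sigma$ with $\tau_k\to\sigma$. It is *maximal* if every local solution $(u',\sigma')$ satisfies $\sigma'\le\sigma$ and $u'=u$ on $[0,\sigma')$. A maximal solution is therefore unique. It is the $(p,\kappa,\delta,q)$-solution of [1, Definition 2.3].

**Theorem 1** ([1, Theorem 2.7]). *Assume (H1)–(H3), and let $u_0:\Omega\to X$ be $\mathcal F_0$-measurable. Then (1) has a maximal solution $(u,\sigma)$. Almost surely $\sigma>0$ and*

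$$
u\in C([0,\sigma);X)\cap H^{\theta,p}_{\kappa,\rm loc}([0,\sigma);H^{2-\delta-2\theta,q})\qquad\text{for all }\theta\in[0,\tfrac12), \tag{3}
$$

$$
u\in H^{\theta,r}_{\rm loc}(0,\sigma;H^{1-2\theta,\zeta})\qquad\text{for all }\theta\in[0,\tfrac12),\ r,\zeta\in(2,\infty), \tag{4}
$$

$$
u\in C^{\theta_1,\theta_2}_{\rm loc}((0,\sigma)\times\mathbb T^d)\qquad\text{for all }\theta_1\in[0,\tfrac12),\ \theta_2\in(0,1). \tag{5}
$$

### 1.2 Earlier proofs

The proof in [1] starts from the linear theory of [2] and then invokes two long papers on abstract nonlinear equations. The maximal solution comes from [3, Theorem 4.8]. Regularization comes from four bootstraps based on [4, Section 6]:

1. creating a time weight when $\kappa=0$;
2. raising the time integrability;
3. raising the space integrability, repeatedly;
4. raising the smoothness.

These bootstraps rest on the blow-up criteria of [4], which identify solutions restarted in different function spaces.

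The simplest route I know is the streamlined semilinear theory in the survey [5]. It keeps the chain from local well-posedness through blow-up criteria to regularization [5, Figure 1]. Recent work on related equations uses an improved abstract theory [7], or restarts and glues local solutions [8].

### 1.3 What is new

The theorem is due to Agresti and Veraar. The contribution here is a proof in which two elementary arguments replace that entire chain.

* **A grid norm (Section 4).** We cut off the nonlinearity using the largest of the critical norms over the cells of a time grid. The truncated equation is a contraction on all of $[0,T]$, with a threshold independent of the grid. On a fine enough grid, any given solution stays below the threshold. Existence, uniqueness and maximality follow together.
* **Splitting the source by level sets (Section 5).** We split the nonlinear terms according to whether $|u|\le K$ or $|u|>K$, and apply one linear estimate to each part. Iterating puts $u$ in every $L^r$ at positive times. One more use of the linear theory gives (4).

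The equation is never restarted, no blow-up criterion is used, and the nonlinear problem is solved for only one set of exponents. The case $\kappa=0$ needs no separate treatment.

Apart from standard facts on function spaces and stochastic integrals, the only input is the linear theorem of Section 2, which [1] also quotes. Some such input is unavoidable, since (3) is a linear maximal regularity statement when $F=f=g=0$.

Several ingredients have precedents. Cut-offs by a running space-time norm appear in de Bouard–Debussche [9] and in [3]. Interpolating against the trace space, as in Lemma 3(a), is standard in the critical theory [13, Chapter 18]. The weighted norm in Lemma 4 is a discrete form of Bielecki's. Section 5 follows De Giorgi's scheme and uses the Brezis–Kato observation [12] that the high part of a critical quantity is small. The stochastic De Giorgi iterations of [10, 11] apply Itô's formula to truncations of the solution. We truncate the source instead, so no energy inequality is needed.

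## 2. The linear input

**Theorem L.** *Assume (H2), with $p,q,\delta,\kappa$ as above. Let $T<\infty$, $\gamma\in\{1,\delta\}$, $r\in[p,\infty)$, $\zeta\in[q,\infty)$ and $\lambda\in\{0,\kappa\}$. Put $Y=B_{\zeta,r}^{2-\gamma-2(1+\lambda)/r}$. Let $v_0$ be $\mathcal F_0$-measurable and $\phi,\psi$ progressive, with*

$$
J:=\|v_0\|_{L^r(\Omega;Y)}+\|\phi\|_{L^r(\Omega;L^r_\lambda(0,T;H^{-\gamma,\zeta}))}+\|\psi\|_{L^r(\Omega;L^r_\lambda(0,T;H^{1-\gamma,\zeta}(\ell^2)))}<\infty .
$$

*Then (2) has a solution $v$ on $[0,T]$ whose paths lie almost surely in all the spaces*

$$
C([0,T];Y),\qquad H^{\theta,r}_\lambda(0,T;H^{2-\gamma-2\theta,\zeta})\quad(0\le\theta<\tfrac12). \tag{6}
$$

*For each such space $\mathcal E$, we have $\|v\|_{L^r(\Omega;\mathcal E)}\le CJ$, with $C$ independent of the data. Moreover, for a stopping time $\tau\le T$, a solution on $[0,\tau]$ with zero data and $\mathbb E\|v\|^p_{L^p_\kappa(0,\tau;H^{2-\delta,q})}<\infty$ vanishes.*

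This is [2, Theorem 5.2 and Remark 5.6]. Initial values are included as explained in [2, Section 2.2], and continuity in $Y$ is the trace embedding [6, Theorem 1.2].

**Lemma 2.** *Let $\tau\le T$ be a stopping time.*

(a) *Two solutions of (2) on $[0,\tau]$ coincide if their data agree on $[0,\tau]$. In particular, the solution in Theorem L does not depend on $(\gamma,r,\zeta,\lambda)$.*

(b) *Let $v$ solve (2) on $[0,\tau]$. For parameters as in Theorem L, suppose that $v_0\in L^r(\Omega;Y)$ and that, almost surely, $\phi\in L^r_\lambda(0,\tau;H^{-\gamma,\zeta})$ and $\psi\in L^r_\lambda(0,\tau;H^{1-\gamma,\zeta}(\ell^2))$. Then almost every path of $v$ is the restriction of a function lying in all the spaces (6).*

*Proof.* For (a), stop when the $L^p_\kappa(0,t;H^{2-\delta,q})$-norm of the difference reaches $k$, and apply the last assertion of Theorem L.

For (b), let $\tau_k\le\tau$ be the time at which the sum of the stated norms of $\phi$ and $\psi$ over $(0,t)$ reaches $k$, with $\tau_k=\tau$ if it never does. By (a), $v$ agrees on $[0,\tau_k]$ with the solution from Theorem L for the data $(v_0,1_{[0,\tau_k]}\phi,1_{[0,\tau_k]}\psi)$.

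In both cases, almost surely the stopping time equals $\tau$ for all large $k$. ∎

**Reduction.** We may assume $u_0\in L^p(\Omega;X)$. Indeed, replace $\mathbb P$ by the equivalent probability measure with density $c(1+\|u_0\|_X)^{-p}$. The density is $\mathcal F_0$-measurable, so the $w^k$ remain independent Brownian motions for the filtration. Stochastic integrals and almost sure statements are unchanged.

## 3. Estimates in Lebesgue spaces

Define $m_1,m_2$ by

$$
\frac d{m_j}=\frac dq+\delta-2+j .
$$

From (H1) we have

$$
1<m_2<m_1\le q,\qquad 1<\frac d{m_2}<\frac{2h}{h-1},\qquad (h-1)\frac dq>h+1-\delta(h-1)>\delta . \tag{7}
$$

A *source* is a progressive pair $\Phi=(\Phi_1,\Phi_2)$, where $\Phi_1=(\tilde F,\tilde g)$ and $\Phi_2=\tilde f$. It enters (2) through $\phi=\operatorname{div}\tilde F+\tilde f$ and $\psi=\tilde g$. Thus (1) has the source $N(u)=(N_1(\cdot,u),N_2(\cdot,u))$. For an interval $I$ put

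$$
\|u\|_{S(I)}=\sum_{j=1}^2\|u\|_{L^{h_jp}_\kappa(I;L^{h_jm_j})},\qquad \|\Phi\|_{D(I)}=\sum_{j=1}^2\|\Phi_j\|_{L^p_\kappa(I;L^{m_j})} .
$$

By (H3), Hölder's inequality and $1<h_1<h_2$,

$$
\|N(u)\|_{D(I)}\le L\sum_j\big\|1+|u|\big\|_{S(I)}^{h_j}, \tag{8}
$$

$$
\|N(u)-N(v)\|_{D(I)}\le LR^{h_1-1}\|u-v\|_{S(I)}\qquad\text{if }\ \big\|1+|u|+|v|\big\|_{S(I)}\le R\le1 . \tag{9}
$$

Write $\mathcal R\Phi$ for the solution of (2) on $[0,T]$ with source $\Phi$ and initial value $0$.

**Lemma 3.** *Let $T<\infty$.*

(a) *$C([0,T];X)\cap L^p_\kappa(0,T;H^{2-\delta,q})\hookrightarrow S(0,T)$.*

(b) *$\mathcal R\Phi$ exists for every source $\Phi\in L^p(\Omega;D(0,T))$, and*

$$
\|\mathcal R\Phi\|_{L^p(\Omega;S(0,T))}\le C_T\|\Phi\|_{L^p(\Omega;D(0,T))}.
$$

(c) *There is $\beta<h_1$ with the following property. If $K\ge1$ and, almost surely, $\|\Phi\|_{D(0,T)}\le1$ and $|\Phi_j|\le K^{h_j}$ for $j=1,2$, then*

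$$
\mathbb E\|\mathcal R\Phi\|_{L^\infty((0,T)\times\mathbb T^d)}\le C_TK^\beta .
$$

*Proof.* (a) Real interpolation (see [14]) gives

$$
(X,H^{2-\delta,q})_{1/h_j,1}=B^{e_j}_{q,1}\hookrightarrow H^{e_j,q}.
$$

Since $h_j-1=j(h-1)/2$, the smoothness index satisfies, by (7),

$$
h_je_j=\frac j2(h-1)\frac dq-j+2-\delta>(2-\delta)\Big(1-\frac j2\Big)\ge0,\qquad \frac dq-e_j=\frac d{h_jm_j}.
$$

Hence $H^{e_j,q}\hookrightarrow L^{h_jm_j}$, and

$$
\|v\|_{L^{h_jm_j}}^{h_j}\le C\|v\|_X^{h_j-1}\|v\|_{H^{2-\delta,q}} .
$$

Raise this to the power $p$ and integrate against $t^\kappa dt$.

(b) Sobolev embedding gives $L^{m_2}\hookrightarrow H^{-\delta,q}$ and $L^{m_1}\hookrightarrow H^{1-\delta,q}$, also for $\ell^2$-valued functions. Apply Theorem L with $(\gamma,r,\zeta,\lambda)=(\delta,p,q,\kappa)$, and then (a).

(c) Choose $\zeta\ge q$ with $d/\zeta<1-2(1+\kappa)/p$. Then $B^{1-2(1+\kappa)/p}_{\zeta,p}\hookrightarrow L^\infty$ and $L^d\hookrightarrow H^{-1,\zeta}$. Put $n_1=\zeta$ and $n_2=d$. Theorem L with parameters $(1,p,\zeta,\kappa)$ gives

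$$
\mathbb E\|\mathcal R\Phi\|_{L^\infty}\le C\sum_j\|\Phi_j\|_{L^p(\Omega;L^p_\kappa(0,T;L^{n_j}))}.
$$

By (7), $m_j\le n_j$. Therefore

$$
\|\Phi_j\|_{L^{n_j}}\le\|\Phi_j\|_{L^\infty}^{1-m_j/n_j}\|\Phi_j\|_{L^{m_j}}^{m_j/n_j}\le K^{\beta_j}\big(1+\|\Phi_j\|_{L^{m_j}}\big),\qquad \beta_j=h_j\Big(1-\frac{m_j}{n_j}\Big).
$$

Clearly $\beta_1<h_1$. By (7), also $\beta_2=h-hm_2/d<h-\frac{h-1}2=h_1$. Take $\beta=\max\{\beta_1,\beta_2\}$. ∎

Lemma 2(b) with parameters $(\delta,p,q,\kappa)$ shows that **every local solution satisfies (3)**. Together with Lemma 3(a), it also shows that

$$
\text{every solution } u \text{ of (1) on } [0,\tau] \text{ lies in } S(0,\tau)\text{ almost surely.} \tag{10}
$$

## 4. Existence, uniqueness and maximality

Fix $T\in\mathbb N$. For $n\ge1$ let $t_i=iT/n$ and $I_i=(t_{i-1},t_i)$, and define

$$
[u]_{n,t}=\max_{1\le i\le n}\|u\|_{S(I_i\cap(0,t))}\qquad(0\le t\le T).
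$$

For $u\in S(0,T)$ this quantity is continuous and nondecreasing in $t$, and it vanishes at $t=0$. It is a seminorm in $u$, monotone in $|u|$, and

$$
[u]_{n,t}\le\|u\|_{S(0,t)}\le n[u]_{n,t}.
$$

By absolute continuity of the integral,

$$
\lim_{n\to\infty}[u]_{n,T}=0\qquad\text{for every }u\in S(0,T). \tag{11}
$$

With $C_T$ from Lemma 3(b), fix $\varepsilon\in(0,\frac15]$ such that

$$
3C_TL(5\varepsilon)^{h_1-1}\le\tfrac14 .
$$

This $\varepsilon$ does not depend on $n$. By (11) there is $n_T$ such that the constant function $1$ satisfies $[1]_{n,T}\le\varepsilon$ for all $n\ge n_T$. Fix such an $n$ and abbreviate $[u]_t=[u]_{n,t}$.

Let $\vartheta$ equal $1$ on $[0,\varepsilon]$, equal $0$ on $[2\varepsilon,\infty)$, and be affine in between. Put $(Qu)(t)=\vartheta([u]_t)u(t)$. Then

$$
[Qu]_t\le2\varepsilon,\qquad [Qu-Qv]_t\le3[u-v]_t . \tag{12}
$$

To see this, let $t_u=\max\{s\le t:[u]_s\le2\varepsilon\}$. Since $Qu=0$ on $(t_u,t]$, the first bound follows. For the second, assume by symmetry that $t_u\le t_v$. On $(0,t)$,

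$$
|Qu-Qv|\le|u-v|+\varepsilon^{-1}[u-v]_t\,1_{(0,t_v]}|v|,
$$

and $[1_{(0,t_v]}v]_t\le2\varepsilon$. This proves (12).

Let $Z$ be the Banach space of progressive elements of $L^p(\Omega;S(0,T))$. Let $U$ solve (2) with initial value $u_0$ and zero source. By Theorem L, Lemma 3, (8) and (12), the formula

$$
\Psi u=U+\mathcal RN(Qu)
$$

defines a map $\Psi:Z\to Z$.

**Lemma 4.** *$\Psi$ is a contraction for the equivalent norm*

$$
\|u\|_*=\sum_{i=1}^n2^{-i}\big\|[u]_{t_i}\big\|_{L^p(\Omega)} .
$$

*Proof.* On each cell, $\|1+|Qu|+|Qv|\|_{S(I_k)}\le5\varepsilon$. So (9) and (12) give

$$
\|N(Qu)-N(Qv)\|_{D(I_k)}\le3L(5\varepsilon)^{h_1-1}[u-v]_{t_k}.
$$

By Lemma 2(a), $\Psi u-\Psi v$ agrees on $[0,t_i]$ with $\mathcal R\big(1_{[0,t_i]}(N(Qu)-N(Qv))\big)$. Lemma 3(b) and the choice of $\varepsilon$ yield

$$
\big\|[\Psi u-\Psi v]_{t_i}\big\|_{L^p(\Omega)}\le\frac14\sum_{k\le i}\big\|[u-v]_{t_k}\big\|_{L^p(\Omega)} .
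$$

Multiply by $2^{-i}$ and sum over $i$. Since $\sum_{i\ge k}2^{-i}\le2\cdot2^{-k}$, we obtain $\|\Psi u-\Psi v\|_*\le\frac12\|u-v\|_*$. ∎

Let $u_{T,n}$ be the fixed point of $\Psi$. With the convention $\inf\emptyset=\infty$, set

$$
\sigma_{T,n}=T\wedge\inf\{t\le T:[u_{T,n}]_{n,t}\ge\varepsilon\}.
$$

This stopping time is positive almost surely. On $[0,\sigma_{T,n}]$ we have $Qu_{T,n}=u_{T,n}$, so $u_{T,n}$ solves (1) there. The next lemma shows that these solutions exhaust all others.

**Lemma 5.** *Let $v$ solve (1) on $[0,\tau]$, where $\tau\le T$. Almost surely, for all sufficiently large $n$,*

$$
\tau\le\sigma_{T,n}\qquad\text{and}\qquad v=u_{T,n}\ \text{ on }[0,\tau].
$$

*Proof.* Extend $v$ by zero after $\tau$. By (10), $v\in S(0,T)$ almost surely. For $n\ge n_T$ let

$$
\tau_n=\tau\wedge\inf\{t\le T:[v]_{n,t}\ge\varepsilon\},
$$

and let $P$ denote multiplication by $1_{[0,\tau_n]}$. Since $P$ does not increase $\|\cdot\|_*$, the map $P\Psi$ is a contraction on $Z$. We exhibit two fixed points.

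First, Lemma 2(a) gives $P\Psi P=P\Psi$. Hence $Pu_{T,n}$ is a fixed point.

Second, $[Pv]_{n,T}\le\varepsilon$, so $Pv\in Z$ and $QPv=Pv$. Thus $v$ and $\Psi Pv$ solve (2) on $[0,\tau_n]$ with the same data. By Lemma 2(a), $Pv$ is a fixed point.

It follows that $v=u_{T,n}$ on $[0,\tau_n]$, at every time by path continuity. By (11), almost surely $[v]_{n,T}<\varepsilon$ for all large $n$. For such $n$ we have $\tau_n=\tau$ and $[u_{T,n}]_{n,\tau}=[v]_{n,\tau}<\varepsilon$. Hence $\tau\le\sigma_{T,n}$. ∎

**Construction of the maximal solution.** By Lemma 5, applied with a common $T$, any two solutions of (1) agree on their common interval. We may therefore define

$$
\sigma=\sup_{T\in\mathbb N,\ n\ge n_T}\sigma_{T,n}>0,\qquad u=u_{T,n}\ \text{ on }[0,\sigma_{T,n}].
$$

Enumerate the countably many $\sigma_{T,n}$, and let $\tau_k$ be the maximum of the first $k$. Then $\tau_k\uparrow\sigma$, and $1_{[0,\tau_k]}u$ is progressive. For each $\omega$, $\tau_k$ equals one of these $k$ times, and stochastic integrals commute with stopping. So $u$ solves (1) on $[0,\tau_k]$, and $(u,\sigma)$ is a local solution.

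Let $(u',\sigma')$ be another local solution, with localizing times $\tau_k'$. Lemma 5 gives $\tau'_k\le\sigma$ and $u'=u$ on $[0,\tau_k']$. Letting $k\to\infty$ shows that $(u,\sigma)$ is maximal.

Property (3) was proved at the end of Section 3. It remains to prove (4) and (5).

## 5. Instantaneous regularization

Let $u$ be any solution of (1) on $[0,\tau]$, with $\tau\le T$, extended by zero after $\tau$. Let $\chi:[0,\infty)\to[0,1]$ be Lipschitz with $\chi(0)=0$. By the product rule, $\chi u$ solves (2) on $[0,\tau]$ with initial value $0$ and source

$$
\Phi^\chi=1_{[0,\tau]}\big(\chi N_1(\cdot,u),\ \chi N_2(\cdot,u)+\chi'u\big).
$$

This source satisfies

$$
|\Phi_j^\chi|\le(L\chi+|\chi'|)(1+|u|)^{h_j}. \tag{13}
$$

**Proposition 6.** *For every $s\in(0,T)$, almost surely $u\in L^r((s,T)\times\mathbb T^d)$ for all $r<\infty$.*

*Proof.* By (10), we may stop when $\|u\|_{S(0,t)}$ reaches $M$ and let $M\to\infty$ at the end. So assume $\|u\|_{S(0,T)}\le M$ almost surely.

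With $\beta$ from Lemma 3(c), choose exponents

$$
\max\{1,\beta\}<\mu<\eta<h_1 .
$$

For $K\ge2$, $\epsilon\in(0,\frac12]$ and $n\ge0$, put

$$
K_n=K^{\mu^n},\qquad \epsilon_n=\epsilon^{\eta^n},\qquad s_n=(1-2^{-n})s,\qquad A_n=\|1_{\{|u|>K_n\}}u\|_{S(s_n,T)} .
$$

We show that, with high probability, $A_n<\epsilon_n$ for all $n$. Constants $C$ below do not depend on $n$, $K$ or $\epsilon$.

*Step 1: splitting the source.* Let $\chi_n$ equal $0$ on $[0,s_n]$, equal $1$ on $[s_{n+1},\infty)$, and be affine in between. Write $\Phi^n=\Phi^{\chi_n}$. By (13),

$$
|\Phi^n_j|\le C2^n\,1_{(s_n,T)}(1+|u|)^{h_j},\qquad\text{and so}\qquad \|\Phi^n\|_{D(0,T)}\le C2^n .
$$

Define the stopping time

$$
\tau_n=\tau\wedge\inf\{t\in[s_n,T]:\|1_{\{|u|>K_n\}}u\|_{S(s_n,t)}\ge\epsilon_n\},
$$

and set

$$
v_n=\mathcal R\big(1_{\{|u|\le K_n\}}\Phi^n\big),\qquad z_n=\mathcal R\big(1_{[0,\tau_n]}1_{\{|u|>K_n\}}\Phi^n\big).
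$$

By Lemma 2(a), $\chi_nu=v_n+z_n$ on $[0,\tau_n]$.

The source of $v_n$, divided by $C2^n$, satisfies the hypotheses of Lemma 3(c) at level $K_n$. On $\{|u|>K_n\}$ we have $1+|u|\le2|u|$, so the source of $z_n$ has $D(0,T)$-norm at most $C2^n(\epsilon_n^{h_1}+\epsilon_n^{h_2})$. Lemma 3 therefore gives

$$
\mathbb E\|v_n\|_{L^\infty}\le C2^nK_n^\beta,\qquad \mathbb E\|z_n\|_{S(0,T)}\le C2^n\epsilon_n^{h_1}. \tag{14}
$$

*Step 2: passing to the next level.* Suppose that

$$
A_n<\epsilon_n,\qquad \|v_n\|_{L^\infty}\le \tfrac12K_{n+1},\qquad \|z_n\|_{S(0,T)}<\tfrac12\epsilon_{n+1}.
$$

The first condition gives $\tau_n=\tau$. Wherever $t>s_{n+1}$ and $|u|>K_{n+1}$, we then have $u=v_n+z_n$ and $|v_n|\le|u|/2$, hence $|u|\le2|z_n|$. It follows that $A_{n+1}<\epsilon_{n+1}$.

By (14) and Markov's inequality,

$$
\mathbb P(A_n<\epsilon_n,\ A_{n+1}\ge\epsilon_{n+1})\le C2^n\Big(\frac{K_n^\beta}{K_{n+1}}+\frac{\epsilon_n^{h_1}}{\epsilon_{n+1}}\Big).
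$$

Summing over $n$ yields

$$
\mathbb P(A_n\ge\epsilon_n\text{ for some }n)\le\mathbb P(A_0\ge\epsilon)+C\sum_{n\ge0}2^nK^{-(\mu-\beta)\mu^n}+C\sum_{n\ge0}2^n\epsilon^{(h_1-\eta)\eta^n}. \tag{15}
$$

The last sum tends to $0$ as $\epsilon\to0$. For fixed $\epsilon$, the other two terms tend to $0$ as $K\to\infty$, because $A_0=\|1_{\{|u|>K\}}u\|_{S(0,T)}\to0$ almost surely by dominated convergence. Thus the right side of (15) can be made arbitrarily small.

*Step 3: integrability.* On the event that $A_n<\epsilon_n$ for all $n$, Hölder's inequality gives

$$
\int_s^T\!\!\int_{\mathbb T^d}1_{\{|u|>K_n\}}|u|\le C\epsilon_n .
$$

Split according to the sets $\{K_n<|u|\le K_{n+1}\}$. For every $r\in[1,\infty)$,

$$
\int_s^T\!\!\int_{\mathbb T^d}|u|^r\le CK^r+C\sum_{n\ge0}K^{(r-1)\mu^{n+1}}\epsilon^{\eta^n}<\infty,
$$

since $\eta>\mu$. So the conclusion holds on events of probability arbitrarily close to one, and hence almost surely. ∎

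**Proof of (4).** Fix $s\in(0,T)$, $r\ge p$ and $\zeta\ge q$. Choose $\chi$ equal to $0$ on $[0,s]$ and to $1$ on $[2s,\infty)$. By (13) and Proposition 6, both components of $\Phi^\chi$ lie in $L^r(0,\tau;L^\zeta)$ almost surely.

Apply Lemma 2(b) to $\chi u$ with parameters $(1,r,\zeta,0)$. Almost surely on $\{\tau>2s\}$,

$$
u\in H^{\theta,r}(2s,\tau;H^{1-2\theta,\zeta})\qquad\text{for all }\theta\in[0,\tfrac12).
$$

Now let $\tau$ run through a localizing sequence of the maximal solution, and let $s\downarrow0$ and $r,\zeta\uparrow\infty$ along sequences. The remaining values of $r$ and $\zeta$ follow by inclusion, since the time intervals and the torus have finite measure. This proves (4).

**Proof of (5).** For a bounded interval $I$, $\theta\in(0,\frac12)$ and large $r,\zeta$, Sobolev embedding in time and space gives

$$
H^{\theta,r}(I;H^{1-2\theta,\zeta})\hookrightarrow C^{\theta-1/r}\big(\overline I;C^{1-2\theta-d/\zeta}(\mathbb T^d)\big).
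$$

Taking $\theta\in(\theta_1,\frac12)$ gives $\theta_1$-Hölder continuity in time, uniformly in space. Taking $0<\theta<\frac{1-\theta_2}2$ gives $\theta_2$-Hölder continuity in space, locally uniformly in time. Together these are (5), and the proof of Theorem 1 is complete. ∎
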